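\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact bounds on $g_2$ for a warm trapped condensate, with application to the hydrogen experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Bose gas with repulsive contact interactions, regularized on a grid and in grand canonical equilibrium, satisfies $g_2(\x,\x)\le 2-f(\x)^2$, where $f$ is the local condensate fraction. The bound holds for every trap, temperature and coupling strength, is optimal for every $f$, and extends to correlation functions of all orders. It is exact when the condensate is defined by the mean field. With the Penrose--Onsager definition it holds up to an error controlled by the fluctuation of the condensate number. The values between 2 and 3 which Bogoliubov theory predicts for the hydrogen condensate are thereby excluded.
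\end{abstract}

\section{Introduction}

Densities in the MIT hydrogen condensate \cite{Fried} were inferred from the cold collision shift of the 1s--2s line,
\begin{equation}\label{shift}
\Delta\nu=(a_{\rm 1s-2s}-a_{\rm 1s-1s})\frac{2\hbar}{m}\,g_2\,n .
\end{equation}
Here $n=\av{\psi^\dagger(\x)\psi(\x)}$, and $g_2=g_2(\x,\x)$ is the case $k=2$ of
\begin{equation}
g_k=\av{\psi^\dagger(\x)^k\psi(\x)^k}/n^k .
\end{equation}
The thermal value $g_2=2$ led to a more plausible condensate number than the value $g_2=1$ of a pure condensate. This raises the question of what values $g_k$ can take when both components are present. The same question arises for two-body and three-body losses.

Let $n_0$ be the condensate density, $\tilde n=n-n_0$ and $f=n_0/n$, and let $\tilde m$ be the anomalous average of the non-condensed field. If that field is assumed Gaussian, then
\begin{equation}\label{wick}
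g_2=2-2f^2+(f+\tilde m/n)^2 .
\end{equation}
Gardiner and Bradley \cite{GB1} evaluated this with the longitudinal Bogoliubov modes of the hydrogen trap. They found $\tilde m\approx-\tilde n$, and hence
\begin{equation}\label{GB}
g_2=1+2(1-f)^2,
\end{equation}
which ranges from 1 to 3. The choice $\tilde m=0$ gives instead the Hartree--Fock values \cite{KSS,NG}
\begin{equation}\label{HF}
\bar g_k(f)=\sum_{l=0}^k l!\binom{k}{l}^2(1-f)^lf^{k-l},
\end{equation}
so that $\bar g_2=2-f^2$ and $\bar g_3=6-9f^2+4f^3$.

Neither formula is exact. Petrov {\em et al.} \cite{Petrov} identified the longitudinal excitations as fluctuations of the phase, which hardly affect the density. Simulations show departures from Hartree--Fock theory at low temperature \cite{HC}, and a suppression of $g_2$ greater than the condensate alone accounts for \cite{Wright}. Exact values are known for the uniform one-dimensional gas \cite{Kher}. The rigorous results include inequalities for the ideal gas \cite{Suto}, Griffiths inequalities for lattice bosons \cite{Miyao}, and the local counting statistics in a weak interaction limit \cite{DNR}. As far as we know, no bound on $g_k$ in terms of $f$ has been proved at general coupling.

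We will show that, for the Hamiltonian of Sect.~\ref{model}, at every point of every trap, and for every temperature and repulsive coupling,
\begin{gather}
-f\le\tilde m/n\le0,\label{R1}\\
g_2\le 2-2f^2+(f+\tilde m/n)^2\le 2-f^2,\label{R2}\\
0\le\bar g_k(f)-g_k\le\binom k2k!\,(2-f^2-g_2)\qquad(k\ge2).\label{R3}
\end{gather}
All quantities here are those of the exact many-body state. Thus both (\ref{wick}) and (\ref{HF}) are {\em upper bounds}, and if $g_2$ is close to its Hartree--Fock value then so is every $g_k$. We first prove (\ref{R1})--(\ref{R3}) with $n_0=\av{\psi}^2$, and in Sect.~\ref{numcons} we carry them over to a trap without broken symmetry.

The method is to write the gas as a limit of monomer--dimer systems, locate the zeros of a generating function by the Heilmann--Lieb theorem \cite{HL}, and then express that function as a determinant. Several of the ideas have precedents. Heeney {\em et al.} \cite{HLRU} represent the quantum XY model, that is, hard-core bosons, as a limit of dimer models, and deduce inequalities for two-point functions. Newman \cite{Newman} derived Gaussian moment bounds for ferromagnets in zero field from the location of zeros. Knese \cite{Knese} used determinants to bound the modulus of polynomials with restricted zeros. What we need in addition is a sharp bound on each Taylor coefficient when the mean field is not zero.

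\section{Hamiltonian and equilibrium states}\label{model}

A contact interaction in three dimensions needs a cutoff, for which we use a finite grid (compare \cite{MC}). For any vector $p$ write $a(p)=\sum p_\x a_\x$ and $a^\dagger(p)=\sum p_\x a^\dagger_\x$. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{\x,\y}t_{\x\y}a^\dagger_\x a_\y+\sum_\x\frac{U_\x}{2}a^\dagger_\x a^\dagger_\x a_\x a_\x-a^\dagger(h)-a(h).
\end{equation}
\begin{itemize}
\item[i)] The matrix $t$ is real and symmetric, with $t_{\x\y}\le0$ for $\x\ne\y$. Its diagonal, which contains the trap and the chemical potential, is arbitrary. We assume $U_\x>0$.

\item[ii)] On a cubic grid of spacing $\ell$ we have $\psi(\x)=\ell^{-3/2}a_\x$, and $t_{\x\y}=-\hbar^2/2m\ell^2$ for nearest neighbours. When $\ell\gg a_{\rm 1s-1s}$ the coupling is $U_\x\approx4\pi\hbar^2a_{\rm 1s-1s}/m\ell^3$. In hydrogen $a_{\rm 1s-1s}=0.0648\,$nm, while the thermal wavelength at $44\,\mu$K is $\lambda_T=0.26\,\mu$m, so a wide range of $\ell$ is available.

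\item[iii)] The source $h_\x\ge0$ is the usual device for breaking the phase symmetry, and may be zero. Averages are taken in the state
\begin{equation}\label{state}
\rho\propto e^{a(\chi)}e^{-\beta H}e^{a^\dagger(\chi)},\qquad\chi_\x\ge0 .
\end{equation}
The Gibbs state is $\chi=0$. A non-zero $\chi$ is a second way of selecting a phase, needed in Sect.~\ref{numcons}.

\item[iv)] We observe a mode $a=a(\varphi)$, where $\varphi$ is any unit vector with $\varphi_\x\ge0$, and define
\begin{equation}\label{defs}
n=\av{a^\dagger a},\quad\alpha=\av a,\quad n_0=\alpha^2,\quad
\tilde m=\av{a^2}-n_0,\quad g_k=\frac{\av{a^{\dagger k}a^k}}{n^k}.
\end{equation}
When $\varphi$ is a single site, $f$, $\tilde m/n$ and $g_k$ are the local quantities of the Introduction. Other choices of $\varphi$ give a coarse-grained field.
\end{itemize}
No other assumptions enter (\ref{R1})--(\ref{R3}).

\section{Bounds on $g_k$ for a warm condensate}

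All the moments are contained in
\begin{equation}
\Phi(z,w)=\av{e^{za^\dagger}e^{wa}}=\sum_{j,k}\frac{z^jw^k}{j!\,k!}\av{a^{\dagger j}a^k}.
\end{equation}

\subsection{Zeros of the generating function}\label{zeros}

\subsubsection{Discrete imaginary time}

Let $\epsilon=\beta/L$ and $S=e^{-\epsilon t}$. The entries of $S$ are non-negative by i). We write $\Gamma(S)$ for the operator which applies $S$ to every particle, $\hat n_\x=a^\dagger_\x a_\x$, and $\hat N=\sum\hat n_\x$. The interaction during one time step is represented by
\begin{equation}
D=\prod_\x\prod_{i=0}^{\hat n_\x-1}\Big(1-\frac{i}{M_\x}\Big),\qquad M_\x=\Big\lceil\frac1{\epsilon U_\x}\Big\rceil .
\end{equation}
This vanishes if any $\hat n_\x>M_\x$, so $D$ has finite rank and $0\le D\le1$. Put
\begin{align}
F&=D^{1/2}e^{\epsilon a^\dagger(h)}\,\Gamma(S)\,e^{\epsilon a(h)}D^{1/2},\\
\Xi_L(z,w)&=\Tr\big[D^{1/2}e^{a^\dagger(\chi+z\varphi)}e^{a(\chi+w\varphi)}D^{1/2}F^L\big].
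\end{align}
In the occupation number basis one sees that $\Xi_L$ is a polynomial with non-negative coefficients, and the vacuum alone contributes 1 to it. Since $F$ is real and symmetric, transposition gives $\Xi_L(z,w)=\Xi_L(w,z)$. We set $\Phi_L=\Xi_L/\Xi_L(0,0)$.

\subsubsection{The equivalent monomer--dimer system}

We can write
\begin{equation}\label{layers}
\Xi_L=\Tr\prod_{l=0}^L(DK_l),\qquad K_l=e^{a^\dagger(p_l)}\Gamma(S_l)e^{a(p'_l)},
\end{equation}
where $(p_0,S_0,p'_0)=(\chi+z\varphi,1,\chi+w\varphi)$, and $(p_l,S_l,p'_l)=(\epsilon h,S,\epsilon h)$ for $l\ge1$.

Divide each site $\x$ into $M_\x$ channels. Let $V_{c\x}=M_\x^{-1/2}$ if channel $c$ belongs to $\x$, and $V_{c\x}=0$ otherwise. Let $\Pi$ project onto the states with at most one particle in each channel. Then
\begin{equation}
D=\Gamma(V)^\dagger\,\Pi\,\Gamma(V),
\end{equation}
because $\prod_{i<j}(1-i/M)$ is the probability that $j$ particles, each spread uniformly over $M$ channels, are found in different channels. Hence $\Xi_L=\Tr\prod_l(\Pi K'_l)$, where $K'_l=\Gamma(V)K_l\Gamma(V)^\dagger$ has the same form as $K_l$, with parameters $(Vp_l,VS_lV^T,Vp'_l)$.

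The range of $\Pi$ has a basis labelled by sets of occupied channels, and in this basis
\begin{equation}\label{per}
\langle A|K'_l|B\rangle=\sum_{\substack{A'\subset A,\ B'\subset B\\|A'|=|B'|}}
\operatorname{per}(VS_lV^T)_{A'B'}\prod_{c\in A\setminus A'}(Vp_l)_c\prod_{c\in B\setminus B'}(Vp'_l)_c ,
\end{equation}
with per denoting the permanent.

Now form a graph with one black and one white vertex for each pair $(c,l)$, where $l$ is taken modulo $L+1$. Join these two vertices by an edge of weight 1; a dimer on this edge means that the channel is empty. Join black $(c,l)$ to white $(c',l+1)$ by an edge of weight $(VS_lV^T)_{cc'}$. Give black $(c,l)$ the monomer weight $(Vp_l)_c$, and white $(c,l+1)$ the monomer weight $(Vp'_l)_c$. Inserting (\ref{per}) into the trace gives
\begin{equation}\label{md}
\Xi_L=\sum_{\rm matchings}\ \prod_{\rm edges\ used}(\mbox{edge weight})\prod_{\rm vertices\ uncovered}(\mbox{monomer weight}).
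\end{equation}

The theorem of Heilmann and Lieb \cite{HL} states that such a sum cannot vanish if all edge weights are non-negative and all monomer weights have positive real part. Suppose that $\operatorname{Im}z>0>\operatorname{Im}w$, and add a constant $\gamma>0$ to every monomer weight. The black weights then have arguments in $[0,\pi)$, and the white weights in $(-\pi,0]$. Multiply the former by $e^{-i\vartheta}$ and the latter by $e^{i\vartheta}$, with $\vartheta$ just below $\pi/2$. All real parts become positive. The sum is unchanged, since a matching leaves equal numbers of black and white vertices uncovered, and so it is not zero. Letting $\gamma\to0$, and using Hurwitz's theorem and $\Xi_L\not\equiv0$, we obtain
\begin{equation}\label{nozero}
\Phi_L(z,w)\ne0\qquad\mbox{for }\operatorname{Im}z>0>\operatorname{Im}w .
\end{equation}

\subsubsection{Convergence}

In this subsection $C$ denotes constants independent of $L$, and $L$ is large. For a normalized mode $c$ one has $\sum_k\gamma^kc^{\dagger k}c^k/k!=(1+\gamma)^{c^\dagger c}\le e^{\gamma\hat N}$. The Cauchy--Schwarz inequality applied to the exponential series therefore gives
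\begin{equation}\label{CS}
\|e^{a(p)}\Psi\|\le e^{|p|^2/2\gamma}\,\|e^{\gamma\hat N/2}\Psi\|\qquad(\gamma>0).
\end{equation}
For $|\lambda|\le1$ we have $e^{\lambda\hat N}Fe^{-\lambda\hat N}=Y_+^\dagger Y_-$, where
\begin{equation}
Y_\pm=e^{a(p_\pm)}\Gamma(S^{1/2})D^{1/2},\qquad p_\pm=\epsilon e^{\pm\lambda}S^{-1/2}h .
\end{equation}
Also $\Gamma(S^{1/2})\le e^{C\epsilon\hat N}$ and $D\le\exp[-\epsilon\sum U_\x\hat n_\x(\hat n_\x-1)/4]$. Taking $\gamma=\epsilon$ in (\ref{CS}), we find
\begin{equation}
\|Y_\pm e^{2\hat N/L}\|\le e^{C\epsilon}\|e^{C\epsilon\hat N}D^{1/2}\|\le e^{C'\epsilon}.
\end{equation}
Thus $\|F\|\le e^{2C'\epsilon}$, and with $\lambda_l=1-2l/L$,
\begin{equation}\label{unif}
\|e^{\hat N}F^Le^{\hat N}\|\le\prod_{l=0}^{L-1}\|e^{\lambda_l\hat N}Fe^{-\lambda_l\hat N}e^{2\hat N/L}\|\le e^{2C'\beta}.
\end{equation}

Since $1/M_\x=\epsilon U_\x+O(\epsilon^2)$, we have $(F-1)\Psi/\epsilon\to-H\Psi$ for every $\Psi$ with a bounded number of particles. Such vectors form a core for $H$, because the other terms of (\ref{H}) have relative bound zero with respect to the interaction. These are the hypotheses of Chernoff's product formula \cite{Chernoff}, which gives $F^L\to e^{-\beta H}$ strongly. By (\ref{unif}), $e^{\hat N}D^{1/2}F^LD^{1/2}e^{\hat N}$ is bounded and converges weakly to $e^{\hat N}e^{-\beta H}e^{\hat N}$.

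Finally, (\ref{CS}) with $\gamma=1$ shows that $e^{-\hat N}K_0e^{-\hat N}$ is a product of two Hilbert--Schmidt operators, with trace norm locally bounded in $z$ and $w$. The traces $\Xi_L$ therefore converge and are locally bounded. It follows that $\Phi_L\to\Phi$ locally uniformly, together with all Taylor coefficients. By Hurwitz's theorem $\Phi$ also satisfies (\ref{nozero}).

\subsection{Representation as a determinant}

We use the theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}. Let $P$ be a real homogeneous polynomial on $\mathbb R^3$ with $P(e)\neq0$, and suppose that $s\mapsto P(v+se)$ has only real roots for every real $v$. Then
\[
P(v)=P(e)\det(v_1A_1+v_2A_2+v_3A_3)
\]
for real symmetric matrices $A_i$ with $\sum e_iA_i=1$. Its application to polynomials without zeros in a product of half planes is due to Borcea and Br\"and\'en \cite{BB}.

Let $d$ be the degree of $\Phi_L$ in $w$, and put $p(z,u)=u^d\Phi_L(z,1/u)$. By (\ref{nozero}) and its complex conjugate, $p\ne0$ when $\operatorname{Im}z$ and $\operatorname{Im}u$ are both positive or both negative. Let $P(z,u,v)$ be the homogeneous polynomial of the same total degree with $P(z,u,1)=p(z,u)$. Its coefficients are non-negative, so $P(1,1,0)>0$. For real $z,u,v$, the roots of $s\mapsto P(z+s,u+s,v)$ are real if $v\ne0$, and by continuity also if $v=0$. The theorem with $e=(1,1,0)$ gives
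\begin{equation}
p(z,u)=P(e)\det(zA_1+uA_2+A_3).
\end{equation}
The determinants $\det(A_i+s)$ are $P(1+s,s,0)$, $P(s,1+s,0)$ and $P(s,s,1)$, each divided by $P(e)$. They are positive for $s>0$, so each $A_i$ is positive semidefinite.

Moreover $A_2+A_3$ is positive definite, because $p(0,1)>0$. A real congruence therefore brings the matrices to the block forms
\begin{equation}
A_1=\begin{pmatrix}W\\R^T\end{pmatrix}\begin{pmatrix}W^T&R\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
A_3=\begin{pmatrix}1&0\\0&Y\end{pmatrix},
\end{equation}
where $Y$ is diagonal with entries $y_j\ge0$. Since $p(0,u)$ is monic of degree $d$, the matrix $Y$ has size $d$, and the constant in front of the determinant is now 1. With $X=W^TW$, the identity $\det(1+AB)=\det(1+BA)$ yields
\begin{equation}
p(z,u)=\det(u+Y)\det\big(1+zX+zR(u+Y)^{-1}R^T\big).
\end{equation}
An orthogonal transformation makes $X$ diagonal, with entries $x_i\ge0$. Setting $u=1/w$, we recognize a Schur complement, and
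\begin{equation}
\Phi_L(z,w)=\det\begin{pmatrix}1+zX&zR\\-wR^T&1+wY\end{pmatrix}.
\end{equation}
We expand in the diagonal entries. A principal minor of the off-diagonal part vanishes unless it takes equally many indices from the two blocks. Hence
\begin{equation}\label{exp}
\Phi_L=\sum_{|I|=|J|}(\det R_{IJ})^2(zw)^{|I|}\prod_{i\notin I}(1+x_iz)\prod_{j\notin J}(1+y_jw),
\end{equation}
in which every term has non-negative coefficients.

\subsection{Computation of the moments}

After multiplication by powers of $n$, (\ref{R1})--(\ref{R3}) are polynomial inequalities between Taylor coefficients of $\Phi$. It is thus enough to prove them for $\Phi_L$, and in the next two subsections the quantities (\ref{defs}) are read off from $\Phi_L$.

The low order terms of (\ref{exp}), and the symmetry between $z$ and $w$, give
\begin{equation}\label{low}
\alpha=\sum x_i=\sum y_j,\qquad-\tilde m=\sum x_i^2=\sum y_j^2,\qquad\tilde n=\sum R_{ij}^2 .
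\end{equation}
Equality of the coefficients of $z^2w$ and $zw^2$ allows us to define
\begin{equation}
\tau=\sum x_iR_{ij}^2=\sum y_jR_{ij}^2 .
\end{equation}
We also put $Q=RR^T$ and $\kappa=\Tr Q^2$.

\subsubsection{Upper bounds}

Since $0\le\sum x_i^2\le(\sum x_i)^2$, equation (\ref{low}) proves (\ref{R1}).

Write $A\preceq B$ if no Taylor coefficient of $A$ exceeds that of $B$. Restoring the missing factors in (\ref{exp}) can only increase the coefficients. The Cauchy--Binet formula gives
\[
\sum(\det R_{IJ})^2(zw)^{|I|}=\det(1+zwQ)\preceq e^{\tilde nzw},
\]
and therefore
\begin{equation}\label{dom}
\Phi_L(z,w)\preceq\Phi_L(z,0)\,\Phi_L(0,w)\,e^{\tilde nzw}\preceq e^{\alpha(z+w)+\tilde nzw}\equiv G(z,w).
\end{equation}
The coefficient of $z^2w^2$ in this relation reads
\begin{equation}
n^2g_2\le(n_0+\tilde m)^2+4n_0\tilde n+2\tilde n^2\le2n^2-n_0^2,
\end{equation}
which is (\ref{R2}). The coefficient of $z^kw^k$ in $G$ is $n^k\bar g_k(f)/k!^2$, so that $g_k\le\bar g_k(f)$.

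\subsubsection{Lower bounds}

The exact coefficient of $z^2w^2$ in (\ref{exp}) gives
\begin{equation}
n^2g_2=(n_0+\tilde m)^2+4\sum R_{ij}^2(\alpha-x_i)(\alpha-y_j)+2\tilde n^2-2\kappa .
\end{equation}
Using $|\tilde m|\le n_0$ and $x_iy_j\le\alpha(x_i+y_j)/2$, we deduce
\begin{equation}\label{def2}
n^2(2-f^2-g_2)\ge\alpha^2|\tilde m|+4\alpha\tau+2\kappa .
\end{equation}

To compare $\Phi_L$ with $G$, replace the factors in (\ref{exp}) by $e^{x_iz}$ and $e^{y_jw}$ one at a time. Use $e^v-1-v\preceq\frac12v^2e^v$ for a factor which is present, and $e^v-1\preceq ve^v$ for one which is missing. The total change in the product of factors in the term $(I,J)$ is then
\begin{equation}
\preceq\Big[\tfrac12|\tilde m|(z^2+w^2)+z\sum_{i\in I}x_i+w\sum_{j\in J}y_j\Big]e^{\alpha(z+w)} .
\end{equation}
By Hadamard's inequality, $\sum_J(\det R_{IJ})^2=\det Q_{II}\le\prod_{i\in I}Q_{ii}$. The weights $(\det R_{IJ})^2(zw)^{|I|}$ with $i\in I$ thus have a sum $\preceq zwQ_{ii}e^{\tilde nzw}$, and similarly for $j\in J$. The same replacement of factors gives
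\[
e^{\tilde nzw}-\det(1+zwQ)\preceq\tfrac12\kappa z^2w^2e^{\tilde nzw}.
\]
Altogether
\begin{equation}
G-\Phi_L\preceq\big[\tfrac12|\tilde m|(z^2+w^2)+\tau zw(z+w)+\tfrac12\kappa z^2w^2\big]G .
\end{equation}
The coefficient of $z^jw^{j+l}$ in $G$ is
\begin{equation}
\sum_{i=0}^j\frac{\tilde n^i\alpha^{2j+l-2i}}{i!\,(j-i)!\,(j+l-i)!}\le\frac{\alpha^ln^j}{j!\,l!}.
\end{equation}
Taking $j=k-2$ and $l=2,1,0$, we obtain
\begin{equation}
n^2(\bar g_k-g_k)\le\frac{k!^2}{2(k-2)!}\big(\alpha^2|\tilde m|+4\alpha\tau+\kappa\big).
\end{equation}
With (\ref{def2}) this completes the proof of (\ref{R1})--(\ref{R3}).

\subsubsection{Sharpness and limiting cases}

The inequalities contain no constant depending on $H$ or $\beta$. They therefore survive any limit in which the moments converge, such as zero temperature, hard cores, or infinite volume followed by $h\to0$.

For a single site with $t>0$ and $U\to0$, the Gibbs state becomes a displaced thermal state. This has $\Phi=G$, and varying $h$ gives every $f$ in $[0,1)$. Thus $\bar g_k(f)$ is the smallest continuous bound which depends only on $f$.

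The condition $\varphi\ge0$ cannot be dropped. In the two-atom ground state of two equal coupled sites, the antisymmetric mode holds either no atoms or two. It has $g_2=1/n$, which is large for weak repulsion.

\subsection{A condensate without broken symmetry}\label{numcons}

Now let $h=\chi=0$. Then $\av a=0$, and what we have proved is that $g_k\le k!$ exactly. To see the effect of the condensate we refer the phase to a mode $b=a(\xi)$, where $\xi\ge0$ is a unit vector. Put
\begin{equation}
N=\av{b^\dagger b},\qquad\delta^2=\frac{\operatorname{Var}(b^\dagger b)+N}{N^2},
\end{equation}
and replace the definitions of $n_0$ and $\tilde m$ by
\begin{equation}\label{PO}
n_0=\av{b^\dagger a}^2/N,\qquad\tilde m=\av{b^{\dagger2}a^2}/N-n_0 .
\end{equation}
The matrix $\av{a^\dagger_\x a_\y}$ has non-negative entries, so we may take for $\xi$ an eigenvector of its largest eigenvalue. For $a=a_\x$ we then have $n_0=N\xi_\x^2$, the Penrose--Onsager condensate occupation. Any other non-negative $\xi$ is also allowed.

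Our plan is to apply (\ref{R1})--(\ref{R3}) to the state (\ref{state}) with $\chi=s\xi/\sqrt N$. We choose $s$ large enough to fix the phase of $b$, but too small to alter its modulus. This resembles the creation of a phase by the detection of a few atoms \cite{JY}. We assume $n\ge\nu$ for some $\nu>0$, and take $\delta$ small. Constants now depend only on $\nu$ and on the order of the moments considered.

\subsubsection{Phase space variables}

Let $\E$ denote the average over the Husimi function of the Gibbs state. This is a probability distribution, invariant under a global change of phase, whose moments are the antinormally ordered averages. Let $\zeta$ and $re^{i\theta}$ be the variables corresponding to $a/\sqrt n$ and $b/\sqrt N$, and put $\eta=\zeta e^{-i\theta}$. Then $\theta$ is uniform and independent of $(r,\eta)$. Reordering the operators, and using $g_k\le k!$, gives
\begin{equation}\label{mom}
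\E|\eta|^{2k}\le k!\,(1+1/\nu)^k
\end{equation}
and
\begin{equation}\label{var}
\E(r-1)^2\le\E(r^2-1)^2=\frac{\operatorname{Var}(b^\dagger b)+N+2}{N^2}\le3\delta^2 .
\end{equation}

\subsubsection{Large fluctuations of the condensate number}

A non-zero $\chi$ favours large $r$ exponentially, so (\ref{var}) is not enough by itself. The zeros supply the missing estimate. Let $I_l$ and $J_0$ be the usual Bessel functions, and consider
\begin{equation}
Z(zw)\equiv\E\,I_0(2r\sqrt{zw})=e^{zw/N}\av{e^{zb^\dagger/\sqrt N}e^{wb/\sqrt N}} .
\end{equation}
Apply (\ref{nozero}) and (\ref{dom}) to the mode $b$. They show that $Z$ has only negative real zeros and is entire of exponential type. Since $Z'(0)=1+1/N$, Hadamard's factorization theorem gives
\begin{equation}\label{had}
\ln Z(\sigma^2)=(1+1/N)\sigma^2-\sum_{\omega'}\Lambda(\sigma^2/\omega'^2),\qquad\Lambda(v)=v-\ln(1+v).
\end{equation}
Here $\omega'$ runs over the positive zeros of $\E J_0(2\omega r)$. Likewise
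\[
\ln I_0(2\sigma)=\sigma^2-\sum_j\Lambda(\sigma^2/\omega_j^2),
\]
where $\omega_j$ are the positive zeros of $J_0(2\omega)$.

By the standard asymptotics of $J_0$, $\omega_j$ is of order $j$. There are also disjoint intervals of fixed length about the $\omega_j$ on which the slope of $J_0(2\omega)$ has modulus at least $cj^{-1/2}$. On the other hand (\ref{var}) gives
\[
|\E J_0(2\omega r)-J_0(2\omega)|\le2\sqrt3\,\omega\delta .
\]
Hence for each $j\le j_*=c'\delta^{-2/3}$ there is a change of sign, and so a distinct zero $\omega'_j$, with $|\omega'_j-\omega_j|\le C\delta j^{3/2}$. Keep only these zeros in (\ref{had}). As $\Lambda(0)=0$ and $0\le\Lambda'\le1$,
\begin{equation}
\ln\frac{Z(\sigma^2)}{I_0(2\sigma)}\le\sigma^2\Big[\frac1N+\sum_{j\le j_*}\Big|\frac1{\omega_j^2}-\frac1{\omega_j'^2}\Big|+\sum_{j>j_*}\frac1{\omega_j^2}\Big]\le C\sigma^2\delta^{2/3}.
\end{equation}
We choose $\sigma=\delta^{-1/3}$, so that $\E I_0(2\sigma r)\le CI_0(2\sigma)$. Since $I_0'/I_0\ge\frac12$ on $[2,\infty)$, Markov's inequality gives
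\begin{equation}\label{tail}
{\rm Prob}(r>1+v)\le Ce^{-\sigma v}\qquad(v\ge0).
\end{equation}

Now take $s=\delta^{-1/4}$. From $0\le I_l'\le I_0$ we have
\begin{equation}
\frac{|I_l(2sr)-I_l(2s)|}{I_0(2s)}\le2s|r-1|\,e^{2s\max(r-1,0)}.
\end{equation}
The region $r\le1+1/s$ contributes $O(s^2\delta^2)$ to the mean square of the right hand side, by (\ref{var}). The remainder contributes $O(e^{-\sigma/2s})$ by (\ref{tail}), and $\sigma/s=\delta^{-1/12}$. Since $I_l(2s)/I_0(2s)=1+O(1/s)$ for fixed $l$,
\begin{equation}\label{flat}
\bigg[\E\Big(\frac{I_l(2sr)}{I_0(2s)}-1\Big)^2\bigg]^{1/2}\le C\delta^{1/4}.
\end{equation}

\subsubsection{Comparison of the two states}

Let $\Phi^{(s)}$ be the generating function for $\chi=s\xi/\sqrt N$, while $n$ remains the occupation in the Gibbs state. Antinormal ordering gives
\begin{equation}\label{tilt}
\Phi^{(s)}\Big(\frac z{\sqrt n},\frac w{\sqrt n}\Big)=e^{-zw/n-s\Omega(z+w)}\,
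\frac{\E\,e^{z\zeta^*+w\zeta+2sr\cos\theta}}{\E\,e^{2sr\cos\theta}},
\end{equation}
where $\Omega=\varphi\cdot\xi/\sqrt{nN}\le\delta/\sqrt\nu$. The average over $\theta$ is
\begin{equation}
\E\big[\zeta^{*j}\zeta^ke^{2sr\cos\theta}\big]=\E\big[\eta^{*j}\eta^kI_{|j-k|}(2sr)\big].
\end{equation}
By (\ref{mom}), (\ref{flat}) and the Cauchy--Schwarz inequality, each Taylor coefficient of (\ref{tilt}) is within $C\delta^{1/4}$ of that of
\begin{equation}
e^{-zw/n}\,\E\,e^{z\eta^*+w\eta}\equiv\sum_{j,k}\frac{z^jw^k}{j!\,k!}\mu_{jk}.
\end{equation}
The diagonal coefficients involve only $|\eta|=|\zeta|$, so $\mu_{kk}$ is exactly the $g_k$ of the Gibbs state, and $\mu_{11}=1$. With the definitions (\ref{PO}), and using (\ref{mom}) and (\ref{var}),
\begin{align}
\mu_{01}&=\E[r\eta]+O(\delta)=\sqrt f+O(\delta),\\
\mu_{02}&=\E[r^2\eta^2]+O(\delta)=f+\tilde m/n+O(\delta),
\end{align}
since the reordering terms are $O(\Omega)$.

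The coefficients of (\ref{tilt}) are bounded, and they obey the polynomial inequalities proved above, which are invariant under rescaling of $a$. We conclude that {\em in the Gibbs state with $h=0$, and with the definitions (\ref{PO}), each of (\ref{R1})--(\ref{R3}) holds up to an error $C\delta^{1/4}$, where $C$ depends only on $k$ and $\nu$}. In particular
\begin{equation}\label{R4}
g_2\le2-f^2+C\delta^{1/4}.
\end{equation}
The restriction to small $\delta$ is removed by increasing $C$, because $g_k\le k!$ and the Cauchy--Schwarz inequality bound all the quantities involved. The constant is independent of the trap, its aspect ratio, the temperature and the coupling.

Some dependence on $\delta$ is unavoidable. The grand canonical ideal gas has $g_2=2$ whatever its condensate fraction, and for it $\delta\ge1$.

\subsection{Numbers for the hydrogen condensate}

The figures in this subsection are illustrations, since they use estimates of $f$ and omit the last term of (\ref{R4}).

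In \cite{GB1} the quasiparticles amount to about 20\% of the condensate. At a point where $\tilde n/n_0=0.2$ the bound is $g_2\le1.31$.

Much of that depletion reflects the variation of the phase along the trap, and it can be avoided by confining $\xi$ to a short central section. The non-condensed density is then roughly the saturated value $2.612/\lambda_T^3\approx1.5\times10^{20}\,{\rm m}^{-3}$. The reported peak density \cite{Fried} is $4.8\times10^{21}\,{\rm m}^{-3}$, so $f\approx0.97$. At the centre of the trap this gives
\begin{equation}
g_2\lesssim1.06,\qquad g_3\lesssim1.2 .
\end{equation}

\subsection{Interpretation}

The relation $\tilde m=-\tilde n$, on which (\ref{GB}) rests, is compatible with (\ref{R1}) only if $f\ge\frac12$, and there (\ref{GB}) is at most $\frac32$. For $f<\frac13$, formula (\ref{GB}) itself violates (\ref{R2}). All its values above 2 lie in this range.

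The origin of these values is clear in the picture of \cite{Petrov}. If a field $e^{i\phi}$ with Gaussian phase is replaced by $1+i\phi$, it acquires spurious density fluctuations. Indeed $\av{(1+\phi^2)^2}/\av{1+\phi^2}^2$ is exactly (\ref{GB}), with $f=1/\av{1+\phi^2}$. The bounds show that no equilibrium fluctuation, linear or not, can raise $g_2$ above $2-f^2$.

The effective density $g_2n$ in (\ref{shift}) is accordingly at most $2n-n_0^2/n$. Equivalently, the quasicondensate density $n\sqrt{2-g_2}$ of \cite{PRS} is always real and is at least $n_0$. A Hartree--Fock analysis of a measured $g_2$ can therefore only overestimate the condensate, as the simulations of \cite{Wright} suggested. With the definitions (\ref{PO}), the statements involving $n_0$ carry the error in (\ref{R4}).

\section{Conclusion}

The Hartree--Fock values of all the local correlation functions are optimal upper bounds at any strength of repulsion. Three qualifications apply to their use in experiments.
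\begin{itemize}
\item[a)] The proof concerns grand canonical equilibrium and a contact interaction on a grid. It does not cover a fixed total atom number, rotating traps, or potentials of non-zero range.

\item[b)] The quantities $f$ and $\delta$ are inputs, and we have not proved that condensation occurs. The constant in (\ref{R4}) has not been evaluated, and the exponent $\frac14$ is not claimed to be the best possible.

\item[c)] Within the pseudopotential model, $g_2$ fixes only the centre of gravity of the line \cite{Oktel}, and this sum rule is modified for real potentials \cite{PS}. Our bounds, with the estimate of $f$ above, leave no room for an equilibrium $g_2$ near 2 in the core of the hydrogen condensate. They do not restrict explanations based on the dynamics of the excitation, such as the transport effects considered in \cite{GB2}.
\end{itemize}

\end{document}
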